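# Radiating solitons and an exact $1/f$ law in disordered molecular chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

Davydov's equations for an $\alpha$-helix at $0\,$K are shown to generate $1/f$ noise when the peptide groups carry small frozen random displacements. A slow soliton is shaken by the disorder, emits sound and slows down. We prove that, in the limit of weak disorder, the displacement of a distant peptide group then has the spectrum $m_s\Lambda^2/(2\sqrt{Mw}\,f)$ over any prescribed number of decades. Here $m_s$ is the soliton mass, $\sqrt{Mw}$ is the acoustic impedance, and the length $\Lambda$ does not depend on the strength of the disorder. The pattern left along the chain obeys the same law in space. The result holds for almost every realization of any smooth, bounded, stationary ergodic disorder. It uses no heat bath, external noise or collective-coordinate approximation.

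---

Davydov proposed that a quantum of amide-I vibration can travel along an $\alpha$-helix bound to the compression that it creates in the hydrogen bonds [1]. The compression appears as a kink in the displacement $\beta$ of the peptide groups. At long wavelengths the vibration and the lattice obey the equations that Zakharov introduced for Langmuir waves [2], and in a perfect chain the soliton moves without loss.

Much work has gone into solitons in imperfect media. For Davydov's model this includes the effects of external friction [3] and of disorder [4], and the emission of sound by an accelerated soliton is familiar in plasma physics [5]. Attenuation by disorder has been calculated for the nonlinear Schrödinger equation [6] and, formally, for random anharmonic lattices [7]. Newton's law has been proved for Schrödinger solitons in slowly varying potentials [8], including random ones [9]. Radiation reaction has been proved for a rigid particle weakly coupled to a wave field, over times in which it loses a small fraction of its energy [10]. To our knowledge, no proof follows a Davydov soliton through the loss of most of its kinetic energy or determines the spectrum of what it emits.

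That spectrum bears on a proposal prompted by Voss's finding of $1/f$ correlations in DNA [11] and by the idea of self-organized criticality [12]. Rosu and Canessa [13] gave Davydov's kink a random centre, reported $1/f$ noise in its numerical Fourier transform, and argued heuristically for a power law in space. They named radiation, discreteness and disorder as possible causes. Rosu later obtained $1/f$ noise from a trapping model with an assumed flat distribution of activation energies [14]. In both papers the statistics of the kink's motion are an input.

In this work we derive the $1/f$ law, with its amplitude, from the equations of motion. The only random input is static, and it need not contain any power law. We treat the time domain first and then the space domain.

We begin with a single chain of groups of mass $M$ and spacing $R$, with elasticity $w$, dipole coupling $J$ and vibration–lattice coupling $\chi$. For one quantum on a coherent lattice state, Davydov's continuum equations are [1]

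$$
i\hbar\alpha_t=-JR^2\alpha_{xx}+\chi\,[R\beta_x+\Delta(x)]\,\alpha,\qquad
M\beta_{tt}=wR^2\beta_{xx}+\chi R\,(|\alpha|^2)_x, \tag{1}
$$

with $\int|\alpha|^2dx=R$. We have added the shift of the vibrational energy caused by a frozen elongation $\Delta(x)$ of the bonds. If the equilibrium positions are displaced by $d(x)$, then $\Delta=Rd'$.

Measure velocities in units of the sound speed $v_a=R\sqrt{w/M}$ and lengths in units of $JR^2/\hbar v_a$. After rescaling $\alpha$ and $\beta$, and setting $n=\beta_x$, $p=\beta_t$, we have

$$
i\psi_t=-\psi_{xx}+(n+\varepsilon^2W)\psi,\qquad n_t=p_x,\qquad p_t=(n+|\psi|^2)_x, \tag{2}
$$

where $\varepsilon^2W$ is the rescaled $\chi\Delta$. The norm $N=\int|\psi|^2=4\kappa$, with $\kappa=\chi^2R/4\hbar wv_a$, is conserved. The energy, also conserved, and the momentum are

$$
H=\int\Big(|\psi_x|^2+(n+\varepsilon^2W)|\psi|^2+\tfrac12n^2+\tfrac12p^2\Big),\qquad
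P=\int\big(\mathrm{Im}\,\bar\psi\psi_x-np\big).
$$

We write $H_0$ for $H$ without $W$.

In the perfect chain, the soliton of velocity $v$ has the profile

$$
\Sigma_v=(\varphi_v,n_v,p_v)=\Big(e^{ivy/2}Q_v,\ \frac{-Q_v^2}{1-v^2},\ \frac{vQ_v^2}{1-v^2}\Big),\qquad
Q_v=\sqrt{2(1-v^2)}\,\kappa_v\,\mathrm{sech}\,\kappa_vy, \tag{3}
$$

where $y=x-vt$ and $\kappa_v=\kappa/(1-v^2)$. It is a critical point of $H_0+\lambda N-vP$ with $\lambda=\kappa_v^2+v^2/4$. Put $Q=Q_0$. Then $P(\Sigma_v)=mv+O(v^3)$ and $H_0(\Sigma_v)=H_0(\Sigma_0)+\frac12mv^2+O(v^4)$, where

$$
m=\tfrac12N+\int Q^4=2\kappa\,(1+\tfrac83\kappa^2).
$$

Let $W$ now be a stationary ergodic process with mean zero, not identically zero. We assume that it is smooth, and that it and each of its derivatives are bounded by constants. Angular brackets around a single quantity denote the average over the disorder. Define

$$
V(X)=\int W(y+X)\,Q^2(y)\,dy,\qquad \Lambda^2=\frac{\langle V^2\rangle}{\langle V'^2\rangle}. \tag{4}
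$$

Both averages are positive, because the Fourier transform of $Q^2$ has no zeros.

We launch the soliton $\Sigma_{v_0}$ from the origin with $v_0=\varepsilon K$. The solution exists for all time in $H^2\times H^1\times H^1$. Indeed, the local theory in this space [15] is unaffected by a smooth bounded potential. The conserved quantities bound the $H^1\times L^2\times L^2$ norm, and differentiating (2) once then gives a linear Gronwall inequality for $\|\psi_t\|_2^2+\|n_x\|_2^2+\|p_x\|_2^2$.

We record the displacement at the distant site $x_0=-\varepsilon^{-3/2}$ up to the time $t_1=T/\varepsilon^2$, and form

$$
S(f)=2\,\Big|\int_0^{t_1}[\beta(x_0,t)-\beta(x_0,0)]\,e^{2\pi ift}\,dt\Big|^2. \tag{5}
$$

This is the one-sided periodogram used in Ref. [13], without the division by the record length. Our main result is the following.

*For every $\nu>1$ and $\delta>0$ there is a number $L$, depending only on $\nu$, $\delta$, $\kappa$ and the law of $W$, with this property. If*

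$$
\Omega\ge L,\qquad K\ge L\Omega,\qquad T\ge T_K=\frac{2m^3K^2}{N^2\langle V'^2\rangle},
$$

*then with probability one*

$$
\limsup_{\varepsilon\to0}\ \Big|\int_f^{\nu f}S(f')\,df'-\frac{m\Lambda^2}{2}\ln\nu\Big|\le\delta,\qquad f=\frac{\varepsilon\Omega}{2\pi}. \tag{6}
$$

Thus $S(f)\simeq m\Lambda^2/2f$, band by band. Taking $K$ large makes this hold over as many decades as desired in a single record.

The exponent has a simple explanation, which we give only as a guide. A soliton of speed $v$ meets a component of the disorder with wave number $q$ at the frequency $\omega=qv$. As it slows, it releases the energy $mv\,dv=m\omega\,d\omega/q^2$, however slowly this happens. Dividing by $\omega^2$ turns an energy spectrum into a displacement spectrum and leaves $1/\omega$. The same bookkeeping is used for gravitational radiation from shrinking binaries [16]. It differs from Handel's quantum bremsstrahlung proposal for $1/f$ noise [17].

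The proof rests on two facts about Eqs. (2). There are a position $X(t)$, a phase $\theta(t)$ and a velocity $v(t)=O(\varepsilon)$ such that, for $0\le t\le t_1$,

$$
\|e^{-i\theta}\psi(X+\cdot)-\varphi_v\|_{H^1}+|\dot X-v|\le C\varepsilon^{3/2},\qquad
|\dot v-a|\le C\varepsilon^3,\qquad a\equiv-\frac{\varepsilon^2V'(X)}{m}, \tag{7}
$$

$$
\tfrac12mv^2+\varepsilon^2V(X)+\tfrac12N^2\int_0^ta^2\,dt'=\tfrac12mv_0^2+\varepsilon^2V(0)+O(\varepsilon^{5/2}). \tag{8}
$$

Equation (8) is a Larmor law, valid throughout the slowing down. In proving these facts we fix $W$, and constants may depend on $\kappa$, $K$, $T$ and the bounds on $W$. We use the modulation method of Refs. [8,18], with the outgoing sound included in the comparison state.

Let us first pass to the moving frame $y=x-X$. Put $U=(\varphi,n,p)$ with $\varphi=e^{-i\theta}\psi$, and write $U=\Sigma_v+\zeta$. Let $\|U\|$ be the norm of $H^1\times L^2\times L^2$ and $(\cdot,\cdot)$ the real $L^2$ product. Gradients are taken in the pairing

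$$
\langle U,\tilde U\rangle=\int\big(2\,\mathrm{Re}\,\bar\varphi\tilde\varphi+n\tilde n+p\tilde p\big).
$$

Define the antisymmetric operators $\mathcal JU=(-i\varphi,p_y,n_y)$ and $IU=(i\varphi,0,0)$, so that $\mathcal JP'(U)=-U_y$ and $\mathcal JN'(U)=-IU$. With $\mathcal F=H+\lambda N-vP$, Eqs. (2) read

$$
U_t=\mathcal J\mathcal F'(U)+\mu_1U_y-\mu_2IU,\qquad \mu_1=\dot X-v,\quad \mu_2=\dot\theta-\lambda. \tag{9}
$$

Writing $W_X=W(\cdot+X)$, we have

$$
\mathcal F'(U)=\mathcal L_v\zeta+B(\zeta)+\varepsilon^2(W_X\varphi,0,0),\qquad B(\zeta)=(\zeta_n\zeta_\varphi,\ |\zeta_\varphi|^2,\ 0),
$$

$$
\mathcal L_v\zeta=\big((-\partial_y^2+iv\partial_y+n_v+\lambda)\zeta_\varphi+\varphi_v\zeta_n,\ \ \zeta_n+2\,\mathrm{Re}\,\bar\varphi_v\zeta_\varphi+v\zeta_p,\ \ \zeta_p+v\zeta_n\big).
$$

The operator $\mathcal L_v$ is symmetric and annihilates $\partial_y\Sigma_v$.

Set $L_+=-\partial_y^2+\kappa^2-3Q^2$ and $L_-=-\partial_y^2+\kappa^2-Q^2$. For $\zeta=(g+ih,\,r-2Qg,\,p)$ with $g,h$ real,

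$$
\begin{aligned}
\mathcal J\mathcal L_0\zeta&=\big(L_-h-i(L_+g+Qr),\ p_y,\ r_y\big),\\
\langle\mathcal L_0\zeta,\zeta\rangle&=2(g,L_+g)+2(h,L_-h)+\|r\|_2^2+\|p\|_2^2.
\end{aligned} \tag{10}
$$

Weinstein [18] proved that the kernels of $L_+$ and $L_-$ are spanned by $Q'$ and $Q$, respectively, and that

$$
(g,L_+g)+(h,L_-h)\ge c\|g+ih\|_{H^1}^2-C\big[(g,Q)^2+(g,Q')^2+(h,Q)^2\big]. \tag{11}
$$

We call a smooth function of $(y,X)$ *localized* if it and all its derivatives are $O(e^{-\gamma|y|})$ for every $\gamma<\kappa$, uniformly in $X$. The operators $L_\pm$ can be inverted in this class on the orthogonal complements of their kernels.

Near the soliton orbit, the implicit function theorem fixes $X$ and $\theta$ by $(\mathrm{Re}\,\varphi,Q')=(\mathrm{Im}\,\varphi,Q)=0$. Conservation of $N$ makes $(\mathrm{Re}\,\varphi-Q,Q)$ quadratically small. Expanding $H_0+\kappa^2N$ and using (10) and (11) therefore gives

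$$
c\|U-\Sigma_0\|^2\le H_0(U)-H_0(\Sigma_0).
$$

The right side is $O(\varepsilon^2)$ by conservation of $H$, so by continuity $U$ never leaves this neighbourhood. We then fix $v$ by

$$
\langle P'(\Sigma_v),\zeta\rangle=0, \tag{12}
$$

whose left side has $v$-derivative $-m+O(\varepsilon)$. Hence $|v|+\|\zeta\|\le C\varepsilon$ at all times. By parity, $\Sigma_v$ satisfies the two conditions imposed on $\varphi$, and so does $\zeta$.

To control the parameters, let

$$
z(t)=\varepsilon^2+\sup_{s\le t}\|e^{-\kappa|y|/4}\zeta(s)\|_2\le C\varepsilon .
$$

Differentiating the first two conditions gives a linear system for $\mu_1,\mu_2$ with matrix $\mathrm{diag}(\|Q'\|_2^2,-N)+O(\varepsilon)$ and right side $O(z)$.

In differentiating (12) we use $\langle P'(\Sigma_v),\mathcal JG\rangle=\langle\partial_y\Sigma_v,G\rangle$, valid for any $G$. The term $\mathcal L_v\zeta$ drops out, $B(\zeta)$ contributes $O(z^2)$, and the disorder contributes $-\varepsilon^2V'+O(z^2)$. The $\mu$ terms contribute $O(z^2)$, since $P$ is invariant under translations and phase changes. This yields $[m+O(\varepsilon)]\dot v=-\varepsilon^2V'+O(z^2)$, and so

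$$
|\mu_1|+|\mu_2|\le Cz,\qquad |\dot v-a|\le C(z^2+\varepsilon^3). \tag{13}
$$

In particular $\dot X=O(\varepsilon)$, $\dot v=O(\varepsilon^2)$ and $\dot a=O(\varepsilon^3)$.

We next construct the emitted sound. In the laboratory frame define

$$
b_\pm(x,t)=\pm\int_0^ta(s)\,Q^2\big(x-X(s)\mp(t-s)\big)\,ds,\qquad r_1=\frac{b_++b_-}2,\quad p_1=\frac{b_--b_+}2 .
$$

These satisfy $\partial_tr_1=\partial_xp_1$ and $\partial_tp_1=\partial_xr_1-aQ^2(x-X)$. For $t\le t_1$ they obey

$$
\|b_\pm\|_\infty+\|\partial_xb_\pm\|_\infty+\|\partial_xb_\pm\|_2\le C\varepsilon^2,\qquad
\|b_\pm\|_2^2=N^2\int_0^ta^2\,ds+O(\varepsilon^3). \tag{14}
$$

The uniform bounds are immediate. For the last relation, write $\|b_\pm\|_2^2$ as the double integral of

$$
a(s)\,a(s')\,(Q^2*Q^2)\big(s-s'\mp X(s)\pm X(s')\big).
$$

Replacing $a(s')$ by $a(s)$ and dropping $X$ costs $O(\varepsilon^5)$ per unit time, and the endpoints cost $O(\varepsilon^4)$. For $\|\partial_xb_\pm\|_2$, use $\pm(Q^2)'=\frac d{ds}Q^2+\dot X(Q^2)'$ under the integral and integrate by parts. The boundary terms are $O(\varepsilon^2)$. The remaining integrals have $\dot a$ or $a\dot X$ in place of $a$, so the same double integral bounds their norms by $C\varepsilon^3\sqrt t\le C\varepsilon^2$.

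Near the soliton we need $r_1$ to one more order. By (13),

$$
\begin{aligned}
X(t)-X(t-\tau)&=v\tau+O\big(z(\tau+\tau^2)\big),\\
a(t-\tau)&=a+\varepsilon^2V''v\tau/m+O\big(\varepsilon^2z(\tau+\tau^2)\big).
\end{aligned}
$$

Insert these in $b_\pm$ with $\tau=t-s$, expand $Q^2$ to first order, and extend the integral to $\tau=\infty$. With $\Theta(y)=\int_0^yQ^2$ we obtain

$$
r_1=a\,\Theta+\varepsilon^2v\,\frac{N}{2m}\,(V''y-V')+\tilde r. \tag{15}
$$

The integrands decay exponentially in $\tau$ once $\tau>4|y|$, so the Taylor remainders and their $y$-derivatives grow at most polynomially in $y$. Consequently $\tilde r$ times any localized function is $O(\varepsilon^2z+\varepsilon^2e^{-ct})$ in $H^1$, where the exponential comes from extending the integral.

The soliton is also deformed. Since $(Q',(\Theta+y/2)Q)=-m/2$ and $(Q',W_XQ)=-V'/2$, there is a real localized solution $g_1$ of

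$$
L_+g_1=\big[(V'/m)(\Theta+y/2)-W_X\big]Q. \tag{16}
$$

Put $Y_1=(\varepsilon^2g_1,\ r_1-2\varepsilon^2Qg_1,\ p_1)$. In the moving frame,

$$
\partial_t(r_1,p_1)=\dot X\,\partial_y(r_1,p_1)+(\partial_yp_1,\ \partial_yr_1-aQ^2),
$$

and $\partial_v\Sigma_0=(iyQ/2,\,0,\,Q^2)$. Moreover, $\mathcal J\mathcal L_v-\mathcal J\mathcal L_0$ consists of $v\partial_y$, terms with localized $O(v)$ coefficients, and a term $O(v^2)$. Equations (10), (15) and (16) then cancel all terms of order $\varepsilon^2$ and give

$$
\mathcal J\mathcal F'(\Sigma_v+Y_1)-\partial_tY_1-a\,\partial_v\Sigma_v=\varepsilon^2v\,(G_\varphi,G_n,0)+O(\varepsilon^2z+\varepsilon^2e^{-ct}) \tag{17}
$$

in the norm $\|\cdot\|$. The terms linear in $v$ are the localized functions

$$
\begin{aligned}
G_\varphi&=-\frac{iN}{2m}(V''y-V')Q+(\partial_y-\partial_X)g_1+\frac{yQ}2\Big(W_X-\frac{V'}m\Theta-2Qg_1\Big)+\frac{V'}m\,\partial_v^2\varphi_v\big|_0,\\
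G_n&=-2\partial_y(Qg_1)+2Q\,\partial_Xg_1+\frac{V'}m\,\partial_v^2n_v\big|_0.
\end{aligned}
$$

The only remainder in (17) that is not confined near the soliton is $-\mu_1(0,\partial_yr_1,\partial_yp_1)$. It is $O(\varepsilon^2z)$ by (13) and (14).

An error of order $\varepsilon^3$ is still too large over the time $\varepsilon^{-2}$, so we remove it. Let $\partial_\kappa\Sigma_0=(\partial_\kappa Q,\,-2Q\partial_\kappa Q,\,0)$. By (10), the equation

$$
\mathcal J\mathcal L_0(g_2+ih_2,\ r_2-2Qg_2,\ p_2)+(G_\varphi,G_n,0)=c_1\partial_\kappa\Sigma_0+c_2\partial_v\Sigma_0
$$

is solved by

$$
\begin{aligned}
L_-h_2&=c_1\partial_\kappa Q-\mathrm{Re}\,G_\varphi,& p_2&=-\int_0^y(G_n+2c_1Q\partial_\kappa Q),\\
L_+g_2&=\mathrm{Im}\,G_\varphi-c_2(\Theta+y/2)Q,& r_2&=c_2\Theta.
\end{aligned}
$$

The two solvability conditions determine bounded smooth functions $c_1(X)$ and $c_2(X)$, because $(Q,\partial_\kappa Q)=2$ and $m\ne0$.

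Here $g_2$ and $h_2$ are localized, but $r_2$ and $p_2$ tend to constants. Take a smooth compactly supported $\eta$ equal to 1 near the origin, and define

$$
Y_2=\varepsilon^2v\,\big(g_2+ih_2,\ \eta(\varepsilon y)r_2-2Qg_2,\ \eta(\varepsilon y)p_2\big).
$$

The error due to the cutoff and the derivative $\partial_tY_2$ are both $O(\varepsilon^{7/2})$. All other new terms are $O(\varepsilon^4)$. The comparison state $A=\Sigma_v+Y$, with $Y=Y_1+Y_2$, therefore satisfies

$$
\begin{aligned}
\mathcal J\mathcal F'(A)-A_t&=(a-\dot v)\,\partial_v\Sigma_v+\varepsilon^2v\,(c_1\partial_\kappa\Sigma_0+c_2\partial_v\Sigma_0)+\mathcal R,\\
\|\mathcal R\|&\le C\big(\varepsilon^{7/2}+\varepsilon^2z+\varepsilon^2e^{-ct}\big).
\end{aligned} \tag{18}
$$

By (14), $\|Y\|\le C\varepsilon$. Also by (14), each of the following is $O(\varepsilon^2)$: the uniform norms of $Y$ and $A_t$, the $L^2$ norm of the first component of $\mathcal F'(A)$, and the $L^2$ norm of $\partial_y\mathcal F'(A)$.

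We can now estimate the error $Z=U-A=\zeta-Y$, of which we know so far that $\|Z\|\le C\varepsilon$. Consider

$$
\mathcal E=\mathcal F(U)-\mathcal F(A)-\langle\mathcal F'(A),Z\rangle=\tfrac12\langle\mathcal L_0Z,Z\rangle+O(\varepsilon\|Z\|^2).
$$

The three projections in (11) are $O(\varepsilon^2)$ for $Z$, by the conditions on $\zeta$, conservation of $N$ and the uniform bound on $Y$. Hence

$$
c\|Z\|^2-C\varepsilon^4\le\mathcal E\le C\|Z\|^2. \tag{19}
$$

Put $D=\mathcal F'(U)-\mathcal F'(A)=\mathcal F''(A)Z+B(Z)$. Using (9) and $\langle D,\mathcal JD\rangle=0$, we find the exact identity

$$
\begin{aligned}
\dot{\mathcal E}={}&\dot\lambda N(Z)-\dot vP(Z)+\varepsilon^2\dot X\!\int W_X'|Z_\varphi|^2+\langle B(Z),A_t\rangle\\
&+\mu_1\langle D,U_y\rangle-\mu_2\langle D,IU\rangle+\langle D,\mathcal J\mathcal F'(A)-A_t\rangle .
\end{aligned} \tag{20}
$$

The first line is $O(\varepsilon^2\|Z\|^2)$. Phase invariance and the behaviour of $\mathcal F$ under translations give

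$$
\begin{aligned}
\langle D,IU\rangle&=-\langle\mathcal F'(A),IZ\rangle,\\
\langle D,U_y\rangle&=\langle\partial_y\mathcal F'(A),Z\rangle-\varepsilon^2\!\int W_X'\big(|\varphi|^2-|A_\varphi|^2\big).
\end{aligned}
$$

Both are $O(\varepsilon^2\|Z\|)$, so the $\mu$ terms are $O(\varepsilon^2z\|Z\|)$.

For the last term of (20) we insert (18). We have $|\langle D,\mathcal R\rangle|\le C\|Z\|\,\|\mathcal R\|$. For the other directions in (18), note that

$$
\mathcal L_0\partial_v\Sigma_0=P'(\Sigma_0),\qquad \mathcal L_0\partial_\kappa\Sigma_0=-2\kappa N'(\Sigma_0).
$$

The pairings of $Z$ with these two vectors are $O(\varepsilon^2)$, by (12), conservation of $N$ and the uniform bound on $Y$. Since $D=\mathcal L_0Z+O(\varepsilon^2)$ in the dual norm, $D$ pairs to $O(\varepsilon^2)$ with each of $\partial_v\Sigma_v$, $\partial_v\Sigma_0$ and $\partial_\kappa\Sigma_0$. With (13), we conclude that

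$$
\dot{\mathcal E}\le C\big[\varepsilon^2(\|Z\|^2+z^2)+\varepsilon^5+\varepsilon^3e^{-ct}\big].
$$

Let $Z_*(t)=\sup_{s\le t}\|Z(s)\|$. Then $z\le C(\varepsilon^2+Z_*)$, and $Z(0)=-Y(0)=O(\varepsilon^2)$. Integrating and using (19),

$$
Z_*(t)^2\le C\varepsilon^3+C\varepsilon^2\int_0^tZ_*^2\,ds\qquad(t\le T/\varepsilon^2).
$$

Gronwall's inequality gives $Z_*\le C\varepsilon^{3/2}$. Together with (13), this proves (7).

To obtain (8), observe that $N(U)=N(\Sigma_v)$, and that $P(U)-P(\Sigma_v)=O(\varepsilon^2)$ by (12). Expanding $H_0+\lambda N-vP$ about $\Sigma_v$ gives

$$
H_0(U)-H_0(\Sigma_v)=\tfrac12\langle\mathcal L_0\zeta,\zeta\rangle+O(\varepsilon^3).
$$

We now know that $\zeta=(0,r_1,p_1)+O(\varepsilon^{3/2})$. By (10) and (14), the right side is therefore $\frac12N^2\int_0^ta^2\,dt'+O(\varepsilon^{5/2})$. The disorder energy is $\varepsilon^2V(X)+O(\varepsilon^{7/2})$, and conservation of $H$ gives (8).

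Let us turn to the displacement that is observed. Continue the solution to $t<0$ as the free soliton, with $X=v_0t$ and $v=v_0$. With $\varrho=|\psi|^2$, d'Alembert's formula gives, up to a constant,

$$
\beta(x,t)=\frac12\int_0^\infty\big[\varrho(x+\tau,t-\tau)-\varrho(x-\tau,t-\tau)\big]\,d\tau .
$$

By (7),

$$
\varrho=Q^2(x-X)+O\big(\varepsilon^{3/2}e^{-\kappa|x-X|/2}\big)+\tilde\varrho,
$$

where $\tilde\varrho=|\zeta_\varphi|^2$ is $O(\varepsilon^3)$ in both $L^1$ and $L^\infty$, and vanishes for $t<0$.

Take $x\le x_0$ and $0\le t\le t_1$. Since $|X(t)|\le C/\varepsilon$, the second ray stays far from the soliton. The first crosses it at the retarded time $t_r$ defined by $t_r+X(t_r)=\vartheta$, where $\vartheta=t+x$. Changing variable to the argument of $Q^2$, whose Jacobian is $1+\dot X$, we find

$$
\beta(x,t)-\beta(x,0)=\xi(t+x)+O(\varepsilon^{3/2})+\tilde\beta(x,t),\qquad \xi(\vartheta)=\frac N2\,[v_0-v(t_r)]. \tag{21}
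$$

Here $\tilde\beta$ is the contribution of $\tilde\varrho$. It is $O(\varepsilon)$ uniformly, and also in $L^1$ with respect to either $t$ or $x$. The total error in (21) is thus $O(\varepsilon^{1/2})$ in $L^2$ along any record of length $O(\varepsilon^{-2})$.

Choose a real even filter $F$ whose transform $\hat F(\omega)=\int F(s)e^{i\omega s}ds$ is smooth and compactly supported away from zero. Its primitive $F_1$ then decays rapidly. Put $F_\varepsilon(t)=\varepsilon\Omega F(\varepsilon\Omega t)$, and extend $\xi$ as a constant beyond the end of the record. Plancherel's theorem and Young's inequality give

$$
\Pi_\varepsilon\equiv\int_0^\infty\hat F\Big(\frac{2\pi f}{\varepsilon\Omega}\Big)^2S(f)\,df=\big(\|F_\varepsilon*\xi\|_2+O(\varepsilon^{1/2})\big)^2. \tag{22}
$$

The step that was removed at the end of the record has height $O(\varepsilon)$. Its filtered norm is $O(\varepsilon^{1/2})$ and is included in the error.

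To evaluate (22) we average over the disorder that the soliton passes. Define $k(t)$ by $\frac12mk^2=\frac12m(v/\varepsilon)^2+V(X)$, and set

$$
u_k(X)=\sqrt{k^2-2V(X)/m},\qquad \langle\Phi\rangle_k=\frac{\langle\Phi/u_k\rangle}{\langle1/u_k\rangle},\qquad k_1=\sqrt\Omega .
$$

For large $\Omega$ and $k\ge k_1-1$, we have $u_k\ge k/2$ and $\langle V'^2\rangle_k\ge\frac12\langle V'^2\rangle$. While $k$ remains in this range, $v=\varepsilon u_k(X)$, and (7) and (8) become

$$
\dot X=\varepsilon u_k(X)+O(\varepsilon^{3/2}),\qquad
\tfrac12mk^2=\tfrac12mk(0)^2-\frac{N^2\varepsilon^2}{2m^2}\int_0^tV'(X)^2\,dt'+O(\varepsilon^{1/2}). \tag{23}
$$

Let $\Phi(k,X)$ be a bounded stationary functional of the disorder that is uniformly continuous in $k$. During a time $s/\varepsilon^2$ with $s$ small, $k$ changes by $O(s)+o(1)$, while $X$ sweeps an interval of length of order $s/\varepsilon$ with $dt=[1+o(1)]\,dX/\varepsilon u_k$. By Birkhoff's theorem, almost surely

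$$
\varepsilon\int_{x_1/\varepsilon}^{x_2/\varepsilon}\frac{\Phi}{u_k}\,dX\longrightarrow(x_2-x_1)\,\langle\Phi/u_k\rangle,
$$

uniformly for bounded $x_1,x_2$. This holds first for rational $k$, and then for all $k$ by continuity. Dividing by the same relation for $\Phi=1$, we see that the time average of $\Phi$ over the interval tends to $\langle\Phi\rangle_k$ as $\varepsilon\to0$ and then $s\to0$.

By (23), the functions $k(s/\varepsilon^2)$ have uniformly convergent subsequences. Taking $\Phi=V'^2$ shows that every limit solves

$$
mk\,\frac{dk}{ds}=-\frac{N^2}{2m^2}\langle V'^2\rangle_k,\qquad k(0)^2=K^2+\frac{2V(0)}m. \tag{24}
$$

The solution is unique, and it reaches $k_1$ at some $s_2<T_K$. With $t_2=s_2/\varepsilon^2$, it follows that almost surely

$$
\varepsilon^2\int_0^{t_2}\Phi(k,X)\,dt\longrightarrow\frac{2m^3}{N^2}\int_{k_1}^{k(0)}\frac{\langle\Phi\rangle_k}{\langle V'^2\rangle_k}\,k\,dk. \tag{25}
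$$

We split $\|F_\varepsilon*\xi\|_2^2$ at $t_r=t_2$. After that time the soliton may be reflected or trapped, but it has little energy left. By (7) and (8),

$$
\int_{t_2}^{t_1}\dot v^2\,dt\le C_1\varepsilon^2k_1^2+o(\varepsilon^2).
$$

Now $F_\varepsilon*\xi=\int F_1(\varepsilon\Omega\vartheta')\,\xi'(\vartheta-\vartheta')\,d\vartheta'$, with $\xi'=-\frac N2\dot v/(1+\dot X)$. By Young's inequality, the late part is at most

$$
C_2k_1^2/\Omega^2+o(1)=C_2/\Omega+o(1).
$$

The constants $C_1$ and $C_2$ are independent of $K$, $T$ and $\Omega$. The overlap of the filter across $t_2$ contributes $O(\varepsilon)$, as does the region $t_r<0$.

For the early part, let $\mathcal X_k(\tau,X)$ solve $d\mathcal X/d\tau=u_k(\mathcal X)$ with $\mathcal X(0)=X$. By (23), the soliton follows this flow, with $\tau$ equal to $\varepsilon$ times the elapsed time, up to errors $o(1)$ over any bounded range of $\tau$. Also $d\vartheta=[1+O(\varepsilon)]\,dt_r$. Since $F$ is integrable and $\int F=0$,

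$$
(F_\varepsilon*\xi)(\vartheta)=-\frac{N\varepsilon}2\big[\Psi(k,X)\big|_{t_r}+o(1)\big],\qquad
\Psi(k,X)=\int F(s)\,u_k\big(\mathcal X_k(-s/\Omega,X)\big)\,ds.
$$

This holds uniformly outside end intervals of length $\varepsilon^{-3/2}$. Those intervals contribute only $O(\varepsilon^{1/2})$, because $F_\varepsilon*\xi=O(\varepsilon)$. Applying (25) to $\Phi=\Psi^2$, we find that the early part tends almost surely to

$$
\Pi=\frac{m^3}2\int_{k_1}^{k(0)}\frac{\langle\Psi^2\rangle_k}{\langle V'^2\rangle_k}\,k\,dk. \tag{26}
$$

It remains to evaluate this integral. From here on, the constants depend only on $F$, $\kappa$ and the law of $W$. We have $u_k=k-V/mk+O(k^{-3})$ and $\mathcal X_k(\tau,X)=X+k\tau+O(|\tau|/k)$, so that

$$
\Psi=-\frac1{mk}\Big[\int F(s)\,V(X-ks/\Omega)\,ds+O\Big(\frac1{k\Omega}+\frac1{k^2}\Big)\Big].
$$

Let $\sigma(dq)$ be the spectral measure of $V$. It has total mass $\langle V^2\rangle$, and it has no atom at $q=0$ because $V$ is centred and ergodic. The mean square of the integral in brackets is $\int\hat F(qk/\Omega)^2\sigma(dq)$. Since $\langle\Phi\rangle_k=[1+O(k^{-2})]\langle\Phi\rangle$ for $\Phi\ge0$, and $k\ge\sqrt\Omega$,

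$$
\Pi=\frac{m}{2\langle V'^2\rangle}\int\sigma(dq)\int_{k_1}^{k(0)}\hat F\Big(\frac{qk}\Omega\Big)^2\frac{dk}k+O(\Omega^{-1}).
$$

As $\Omega\to\infty$ and $K/\Omega\to\infty$, the inner integral tends to $\int_0^\infty\hat F(\omega)^2d\omega/\omega$ for every $q\neq0$, and it never exceeds this value. Dominated convergence gives

$$
\Pi\longrightarrow\frac{m\Lambda^2}2\int_0^\infty\hat F(\omega)^2\,\frac{d\omega}\omega. \tag{27}
$$

Finally, choose two filters whose $\hat F^2$ bound the indicator of $1\le|\omega|\le\nu$ from below and from above, with integrals in (27) arbitrarily close to $\ln\nu$. Equations (22) and (27), together with the bound on the late part, prove (6).

The space domain now follows directly. Freeze the chain at the time $t_1$ and define

$$
S_x(f)=2\,\Big|\int_{-t_1}^{x_0}[\beta(x,t_1)-\beta(x,0)]\,e^{2\pi ifx}\,dx\Big|^2,
$$

where $f$ is now a number of cycles per unit length. By (21), this record is the same function $\xi$ over the same range $0\le\vartheta\le t_1+x_0$, and it has the same $L^2$ error. Hence *Eq. (6) holds for $S_x$ as well.* The soliton leaves behind a displacement pattern with equal power in every octave of wavelength within the band. This is the spectral form that Voss reported for nucleotide sequences [11], obtained here for a mechanical variable.

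We now consider what fixes the size of the noise. In physical units, (6) reads

$$
S(f)\simeq\frac{m_s\Lambda^2}{2\sqrt{Mw}}\ \frac1f,\qquad m_s=\frac{\hbar^2}{2JR^2}\Big(1+\frac83\kappa^2\Big), \tag{28}
$$

and $S_x$ carries an extra factor $v_a$. Multiplying $W$ by a constant leaves $\Lambda$ unchanged, because weaker disorder gives a weaker signal that lasts correspondingly longer. The band extends from well above $v_c/2\pi\Lambda$ to well below $v_0/2\pi\Lambda$, where $v_c$ is the speed at which the disorder begins to trap the soliton.

The soliton has the density profile $\mathrm{sech}^2(x/\ell)$ with $\ell=4wJR/\chi^2$. When the disorder is correlated only over distances much shorter than $\ell$, Eq. (4) reduces to integrals of powers of $\mathrm{sech}$. For uncorrelated bond lengths $\Delta$ one finds $\Lambda^2=5\ell^2/4$. For uncorrelated displacements $d$ one finds $\Lambda^2=7\ell^2/20$.

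Ergodicity was the only statistical assumption, so bounded disorder with long-range correlations is also covered. So is a periodic potential with a random phase, which is a simple model of discreteness. Of the three causes suggested in Ref. [13], disorder and discreteness can thus each supply the force, while radiation carries the noise and sweeps the soliton through the frequency scales.

We have shown that Davydov's continuum equations turn frozen disorder into $1/f$ fluctuations in time and space, with an explicit amplitude, while the soliton keeps its shape to within $O(\varepsilon^{3/2})$. The result concerns an infinite chain with a classical lattice at zero temperature and an excitation that does not decay. The limit $\varepsilon\to0$ is taken first, with a launch speed proportional to $\varepsilon$; a launch speed held fixed in this limit is not treated. The noise is the transient emission of one soliton, so its spectrum per unit time is (28) divided by the record length. The scale invariance arises without tuning, but we make no claim of a stationary critical state in the sense of Ref. [12].
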